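\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\be}{\mathbf{B}_{\mathrm{e}}}
\newcommand{\bdr}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rhob}{\overline{\rho}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
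\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Potentially trianguline representations]{Potentially trianguline representations of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the potentially trianguline representations of $G_K$, for every finite extension $K$ of $\Qp$ and in every dimension $n$, and we give the optimal bound for the dimension of the set that they form in a deformation space. For $n\geq 2$, the trichotomy of Berger and Chenevier holds only if $K=\Qp$ and $n=2$, whereas their thinness conjecture holds for all $K$ and $n$.
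\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Trianguline representations were defined by Colmez \cite{Col08} and studied over a general $p$-adic field by Nakamura \cite{Nak09}. A representation is potentially trianguline if its restriction to some open subgroup is trianguline. Berger and Chenevier proved in \cite{BC10} that a two-dimensional potentially trianguline representation of $G_{\Qp}$ is split trianguline, or a sum of characters or induced, or a twist of a de Rham representation. They conjectured that these representations form a thin subset of the deformation space, and Chenevier proved this in \cite{Che13}. In this article we treat both questions without restriction on the base field or on the dimension. Throughout, $K$ is an extension of $\Qp$ of finite degree $d$ and $G_K=\Gal(\Qpbar/K)$. The coefficients lie in an algebraic closure $E$ of $\Qp$, and $\Sigma_L$ is the set of $\Qp$-embeddings of a field $L$ in $E$.

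We use the $B$-pairs of \cite{Ber08}. A $B$-pair $W$ consists of a $\be$-representation $W_e$ of $G_K$ and a stable $\bdr^+$-lattice in $\bdr\otimes_{\be}W_e$. A representation $V$ gives a $B$-pair $W(V)$, and $V$ is trianguline if $W(V)$ is a successive extension of objects of rank $1$. This property depends only on $W(V)_e$, which lies in an abelian category whose objects have finite length. We call the length of $W(V)_e$ the \emph{$B$-length} of $V$. It equals $\dim V$ when $V$ is trianguline, and it equals $1$ when $W(V)$ is irreducible.

The building blocks of the classification are as follows. Let $L/K$ be a finite extension, and let $a:\Sigma_L\to E/\ZZ$ be a function which does not factor through $\Sigma_{L'}$ for any $K\subset L'\subsetneq L$. We fix one pair $(L,a)$ in each $G_K$-conjugacy class, and a character $\eta_a$ of $G_L$ whose Sen weights lift $a$ (it is normalized in \S\ref{class}). An irreducible smooth representation $r$ of the Weil group of $L$ defines a de Rham $B$-pair $W(r)$ with all weights zero, and we put
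\[ S(a,r)=\Ind_{G_L}^{G_K}\bigl(W(r)_e\otimes\eta_a\bigr). \]
The $B$-pairs with $\be$-part $S(a,r)$ correspond to arbitrary $\ZZ$-filtrations on certain vector spaces $D_{\sigma,\alpha}$, indexed by $\sigma\in\Sigma_K$ and $\alpha\in E/\ZZ$, where
\[ \dim D_{\sigma,\alpha}=\dim r\cdot\#\{\tau\in\Sigma_L : \tau|_K=\sigma,\ a(\tau)=\alpha\}. \]
We denote them by $W(a,r,\Fil)$, and we view $\det r$ as a character of $L^\times$.

\begin{theoA}
A representation $V$ of $G_K$ is potentially trianguline if and only if $W(V)$ is a successive extension of $B$-pairs of the form $W(a,r,\Fil)$.

The relation $W(V)\simeq W(a,r,\Fil)$ is a bijection between the isomorphism classes of potentially trianguline representations of $B$-length $1$ and the triples $(a,r,\Fil)$, with $r$ taken up to isomorphism, such that
\[ \val_p\bigl((\det r)(p)\bigr)=\sum_{\sigma,\alpha}\ \sum_{i\in\ZZ} i\cdot\dim\gr^i D_{\sigma,\alpha}. \]
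\end{theoA}

The proof is Clifford theory, applied to $W(V)_e$ and to its weights modulo $\ZZ$. It also shows that a single finite extension of $K$ makes all potentially trianguline representations of a given dimension trianguline (corollary \ref{uniform}).

Twists of de Rham representations correspond to $L=K$. Whether all the representations attached to $(a,r)$ are induced is decided by the connectedness of a finite graph (proposition \ref{graph}). We recover in this way the theorem of Berger and Chenevier (corollary \ref{dimtwo}), and we find that theirs is the only case in which there are no further representations.

\begin{theoB}
If $n\geq 2$ and $(K,n)\neq(\Qp,2)$, then there is an $n$-dimensional potentially trianguline representation of $G_K$, of $B$-length $1$, which is neither induced from a proper open subgroup nor a twist of a de Rham representation.
\end{theoB}

Now let $\rhob$ be any $n$-dimensional mod $p$ representation of $G_K$. Its space of framed deformations $\cX^\square(\rhob)$ has dimension $n^2+dn^2$. We say that a subset has dimension $\leq m$ if it is covered by the images of countably many affinoids of dimension $\leq m$. A subset is thin (\emph{fine} in \cite{BC10}) if its dimension is smaller than that of the ambient space.

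\begin{theoC}
Let $1\leq\ell\leq n$. The set of potentially trianguline points of $\cX^\square(\rhob)$ of $B$-length $\ell$ has dimension at most
\[ n^2+d\,\frac{n(n-1)}{2}+d\ell, \]
and for every $K$, $n$ and $\ell$ there is a $\rhob$ for which equality holds. In particular, if $n\geq 2$, then the potentially trianguline points form a thin subset of $\cX^\square(\rhob)$ for every $\rhob$.
\end{theoC}

Theorem \ref{dim} is more precise, and also covers unframed deformations and deformations with fixed Sen weights and determinant. The number in theorem C is the dimension of the trianguline variety \cite{BHS17} if $\ell=n$, and of the paraboline varieties of Breuil and Ding \cite{BD21} in general (see also \cite{Hua23}). Those varieties are defined as closures of loci with generic parameters, and their blocks are twists of de Rham objects. Theorem C includes all the blocks of theorem A and has no genericity hypothesis. The main difficulty comes from constituents which are Tate twists of one another. We deal with it by describing $\be$-representations as representations of a quiver, and by degenerating the resulting equations to a moment map equation.

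Several ideas are borrowed. The Jordan--H\"older theory of $\be$-representations was applied to trianguline representations by Berger and Di Matteo \cite{BDM21}. The description of a $B$-pair by its $\be$-part and by flags stable under Fontaine's nilpotent operator underlies the local models of Breuil, Hellmann and Schraen \cite{BHS19}. Ext quivers and moment maps are the usual local models for moduli of objects in a $2$-Calabi--Yau category, and the isotropy argument of \S\ref{symp} adapts those of Lusztig \cite{Lus91} and Ginzburg \cite{Gin01}.

\section{The category of $\be$-representations}\label{cat}

Representations, $B$-pairs, rigid spaces and their morphisms are always defined over a finite extension of $\Qp$ inside $E$, which we enlarge when needed. Points are $E$-valued. The cyclotomic character has Sen weight $1$, and local class field theory sends uniformizers to geometric Frobenius elements.

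Let $\cC_K$ be the category of finite free $E\otimes_{\Qp}\be$-modules $M$ with a continuous semilinear action of $G_K$, and put $M_{\dR}=\bdr\otimes_{\be}M$. A $B$-pair is a pair $W=(W_e,W_{\dR}^+)$, where $W_e\in\cC_K$ and $W_{\dR}^+$ is a stable $E\otimes_{\Qp}\bdr^+$-lattice in $W_{\dR}=(W_e)_{\dR}$. We write $t^kW=(W_e,t^kW_{\dR}^+)$. The category of $B$-pairs is equivalent to that of $(\varphi,\Gamma_K)$-modules over the Robba ring \cite{Ber08,Nak09}.

Every object of $\cC_K$ comes from a $B$-pair, and the spaces of morphisms in $\cC_K$ are finite-dimensional \cite[\S\S1--2]{BDM21}. A stable submodule of an object of $\cC_K$ is free and saturated \cite[lemma 1.10]{Nak09}. Hence $\cC_K$ is abelian, its objects have finite length, and the subobjects of $W_e$ correspond to the saturated sub-$B$-pairs of $W$. We call $M\in\cC_K$ \emph{potentially triangulable} if all the constituents of $M|_{G_L}$ have rank $1$ for some finite extension $L/K$. This holds for $M$ if and only if it holds for each constituent of $M$, and it holds for $W(V)_e$ if and only if $V$ is potentially trianguline.

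\begin{lemm}\label{ss}
If $L/K$ is finite and Galois, then $M\in\cC_K$ is semisimple if and only if $M|_{G_L}$ is semisimple.
\end{lemm}

\begin{proof}
The socle of $M|_{G_L}$ is stable under $G_K$, so the restriction of a simple object is semisimple. Conversely, a $G_L$-equivariant projector onto a subobject of $M$ can be averaged over $\Gal(L/K)$.
\end{proof}

We collect the other known results that we need. A character of $K^\times$ is called algebraic if it is of the form $\prod_{\sigma\in\Sigma_K}\sigma^{k_\sigma}$ with $k_\sigma\in\ZZ$.

\begin{prop}\label{recall}
\begin{enumerate}
\item The $B$-pairs of rank $1$ are the $W(\delta)$, for a unique continuous character $\delta:K^\times\to E^\times$. This is compatible with tensor products and with class field theory, and restriction corresponds to composition with the norm. The Sen weights of $W(\delta)$ are the components of the derivative of $\delta$ at $1$. The object $W(\delta)_e$ is trivial if and only if $\delta$ is algebraic.
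\item If $\det W=W(\delta)$, put $\deg W=\val_p(\delta(p))/d$. The functor $V\mapsto W(V)$ is fully faithful, and an irreducible $B$-pair is in its essential image if and only if its degree is $0$.
\item The de Rham objects of $\cC_K$ form a subcategory which is stable under subquotients. It is equivalent to the category of Weil--Deligne representations of $K$, compatibly with tensor products and restriction. A smooth character $\delta$ corresponds to $W(\delta)_e$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), see \cite[\S1.4]{Nak09} and \cite[\S6.2]{KPX14}. An irreducible $B$-pair is isoclinic by Kedlaya's slope filtration theorem, which gives (2); see \cite[theorem 2.1 and proposition 2.2]{BC10}. For (3), de Rham $B$-pairs are equivalent to filtered $(\varphi,N,G_K)$-modules \cite[\S2.3]{Ber08}, and forgetting the lattice amounts to forgetting the filtration. One then applies \cite[proposition 4.1]{BS07}.
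\end{proof}

The degree is invariant under restriction and conjugation, so induction from $G_L$ to $G_K$ multiplies it by $[L:K]$. No nontrivial power of the cyclotomic character is algebraic. By taking determinants, we see that $M(k)\not\simeq M$ if $M\neq0$ and $k\neq 0$.

Every element of $E^{\Sigma_K}$ is the family of Sen weights of a character of $G_K$. Indeed, the exponential defines a character with the required derivative on a small open subgroup of $\cO_K^\times$, and it extends to $\cO_K^\times$ because $E^\times$ is divisible.

\section{Weights and extensions of $B$-pairs}\label{weights}

For each $\alpha\in E/\ZZ$, fix a representative $\tilde\alpha\in E$ and a character $\chi_\alpha$ of $G_{\Qp}$ of weight $\tilde\alpha$, with $\tilde 0=0$ and $\chi_0=1$. If $M\in\cC_K$, we decompose the $K\otimes_{\Qp}E$-module
\[ \bigl(\bdr[\log t]\otimes_{\bdr}M_{\dR}(\chi_\alpha^{-1})\bigr)^{G_K}=\bigoplus_{\sigma\in\Sigma_K}D_{\sigma,\alpha}(M). \]
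Differentiation with respect to $\log t$ gives a nilpotent endomorphism $\nu$ of each $D_{\sigma,\alpha}(M)$. A stable lattice $W_{\dR}^+$ in $M_{\dR}$ gives a filtration, defined by the submodules $t^i\bdr^+[\log t]\otimes W_{\dR}^+(\chi_\alpha^{-1})$. Such filtrations are always decreasing, exhaustive and separated.

\begin{prop}[Fontaine]\label{fontaine}
\begin{enumerate}
\item The functors $D_{\sigma,\alpha}$ give an equivalence between $E\otimes\bdr$-representations and finite families of finite-dimensional vector spaces with a nilpotent endomorphism. For each $\sigma$ we have $\sum_\alpha\dim D_{\sigma,\alpha}(M)=\rk M$. The object $M$ is de Rham if and only if $\nu=0$ and only $\alpha=0$ occurs.
\item Stable lattices in $M_{\dR}$ correspond bijectively to families of $\nu$-stable filtrations on the $D_{\sigma,\alpha}(M)$. A morphism respects the lattices if and only if it respects the filtrations. The functors $\gr^iD_{\sigma,\alpha}$ are exact on $B$-pairs, and $\dim\gr^iD_{\sigma,\alpha}$ is the multiplicity of $\tilde\alpha-i$ as a Sen weight at $\sigma$.
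\item We have $D_{\tau,\alpha}(M|_{G_L})=D_{\tau|_K,\alpha}(M)$ and $D_{\sigma,\alpha}(\Ind_{G_L}^{G_K}M')=\bigoplus_{\tau|_K=\sigma}D_{\tau,\alpha}(M')$, compatibly with $\nu$ and with filtrations.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite[\S3]{Fon04}, a $\bdr^+$-representation descends to a module with a regular connection over $K(\mu_{p^\infty})[\![t]\!]$. It is therefore a direct sum indexed by the classes modulo $\ZZ$ of its Sen weights. The summand of class $\alpha$ is the twist by $\chi_\alpha$ of an almost de Rham representation, and for these (1) and (2) are proved in \cite[\S\S3.1--3.2]{BHS19}. Item (3) follows from Galois descent and Shapiro's lemma.
\end{proof}

We identify $D_{\sigma,\alpha}(M(1))$ with $D_{\sigma,\alpha}(M)$ by means of $t$. If $\nu$ vanishes on two objects $S$ and $S'$, then its value on an extension of $S$ by $S'$ defines a linear map
\[ \partial:\Ext^1(S,S')\to\bigoplus_{\sigma,\alpha}\Hom\bigl(D_{\sigma,\alpha}(S),D_{\sigma,\alpha}(S')\bigr). \]
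We denote its kernel by $\Ext^1_g(S,S')$.

A $B$-pair $X$ has finite-dimensional cohomology groups $H^i(X)$, which vanish for $i>2$, and $H^1$ classifies extensions. Their Euler characteristic is $-d\rk X$, and the cup product puts $H^i(X)$ and $H^{2-i}(X^*(1))$ in perfect duality. These are Liu's theorems \cite{Liu08}; see \cite[\S2.1 and appendix]{Nak13} for their translation to $B$-pairs. By the theorem of Tate and Sen, $t^jX_{\dR}^+/t^{j+1}X_{\dR}^+$ has no Galois cohomology unless $-j$ is a Sen weight of $X$. Hence $t^kX_{\dR}^+$ and $X_{\dR}/t^{-k}X_{\dR}^+$ have no cohomology for $k\gg0$.

\begin{prop}\label{ext}
\begin{enumerate}
\item In $\cC_K$, the functor $\Ext^1(M,-)$ is right exact, and
\[ \dim\Ext^1(M,M')=d\cdot\rk M\cdot\rk M'+\dim\Hom(M,M'). \]
\item Let $S$ and $S'$ be simple objects on which $\nu=0$. If $S'\not\simeq S(1)$, then $\partial$ is surjective. If $S'=S(1)$, then the image of $\partial$ is the kernel of the total trace $\sum_{\sigma,\alpha}\tr$.
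\end{enumerate}
\end{prop}

\begin{proof}
Choose $B$-pairs $W$ and $W'$ with $\be$-parts $M$ and $M'$, and put $X=W^*\otimes W'$. Since lattices exist and are commensurable, we have $\Ext^i(M,M')=\varinjlim_kH^i(t^{-k}X)$ for $i=0,1$. The transition maps are bijective for $k\gg0$. Moreover $H^2(t^{-k}X)$ is dual to $H^0(t^kX^*(1))$, which vanishes for $k\gg0$. The long exact sequence and the Euler characteristic formula give (1).

Now take $M=S$ and $M'=S'$. By proposition \ref{fontaine}(1), $\partial$ is the natural map to $H^1(G_K,X_{\dR})$. For $k\gg0$ this group is $H^1(G_K,t^{-k}X_{\dR}^+/t^kX_{\dR}^+)$, so the inclusion $t^kX\subset t^{-k}X$ gives an exact sequence
\[ \Ext^1(S,S')\xrightarrow{\ \partial\ }H^1(G_K,X_{\dR})\to H^2(t^kX)\to 0. \]
The last term is dual to $H^0(t^{-k}X^*(1))=\Hom(S',S(1))$. This settles the first case, and shows that the image is a hyperplane in the second case. In particular $\partial=0$ when $K=\Qp$, $S$ is trivial and $S'=S(1)$. For general $K$ and $S$, the trace $S^*\otimes S(1)\to E\otimes\be(1)$ followed by corestriction to $G_{\Qp}$ commutes with $\partial$. It induces the total trace on the targets, so the total trace vanishes on the image of $\partial$.
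\end{proof}

We attach to objects of $\cC_K$ the integers
\[ m(S,S')=\sum_{\sigma}\sum_{\alpha\neq\beta}\dim D_{\sigma,\alpha}(S)\cdot\dim D_{\sigma,\beta}(S'),\qquad k(S)=\#\{(\sigma,\alpha):D_{\sigma,\alpha}(S)\neq0\}. \]
They are unchanged by Tate twists, $m$ is symmetric, and $m(S,S)$ is even. For $S$ and $S'$ as in proposition \ref{ext}(2), we get
\begin{equation}\label{extg}
\dim\Ext^1_g(S,S')=m(S,S')+\dim\Hom(S,S')+\dim\Hom(S',S(1)).
\end{equation}
This number is also the dimension of $\Ext^1_g(S',S(1))$. Applying the inequality $k-\binom k2\leq1$ at each $\sigma$, we also get
\begin{equation}\label{km}
k(S)-\tfrac12m(S,S)\leq d.
\end{equation}

\begin{prop}\label{pairing}
Let $S$ and $S'$ be simple objects on which $\nu=0$, and let $\xi\in\Ext^1_g(S,S')$ be nonzero. There exists $\xi'\in\Ext^1_g(S',S(1))$ with the following property: if $S(1)\subset M'\subset M$, where $M'$ has class $\xi'$ and $M/S(1)$ has class $\xi$, then $\nu\neq0$ on $M$.
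\end{prop}

\begin{proof}
Choose $B$-pairs $W$ and $W'$ with $\be$-parts $S$ and $S'$, and put $X=W^*\otimes W'$. After replacing $W'$ by $t^{-k}W'$, we may assume that $X_{\dR}/X_{\dR}^+$ and $X^*(1)_{\dR}^+$ have no cohomology. Then $\xi$ comes from a nonzero class $\tilde\xi\in H^1(X)$ whose image in $H^1(G_K,X_{\dR}^+)$ is zero. By duality, there is a class $\tilde\xi'\in H^1(X^*(1))=\Ext^1(W',W(1))$ with $\tilde\xi'\cup\tilde\xi\neq0$. Let $W''$ be the corresponding extension and let $\xi'$ be the class of $W''_e$. It lies in $\Ext^1_g$ because $H^1(G_K,X^*(1)_{\dR}^+)=0$.

Suppose that $\nu=0$ on an object $M$ as in the statement. The class $\tilde\xi$ defines a lattice in $(M/S(1))_{\dR}$, of the form $(W')_{\dR}^+\oplus s(W_{\dR}^+)$ for an equivariant section $s$. Since $M_{\dR}$ is semisimple, $s$ lifts to an equivariant map $\tilde s:S_{\dR}\to M_{\dR}$. The lattice $(W'')_{\dR}^+\oplus\tilde s(W_{\dR}^+)$ makes $M$ an extension of $W$ by $W''$, whose pushout to $W'$ is $\tilde\xi$. Hence $\tilde\xi$ is killed by the connecting map $H^1(X)\to H^2(W^*\otimes W(1))$. This contradicts $\tilde\xi'\cup\tilde\xi\neq0$.
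\end{proof}

\section{Potentially trianguline representations}\label{class}

Let $\Sigma$ be the profinite set of $\Qp$-embeddings of $\Qpbar$ in $E$. Let $\mathcal A$ be the group of locally constant functions $\Sigma\to E/\ZZ$, with the action $(ga)(\tau)=a(\tau g)$ of $G_K$. A function is fixed by $G_L$ if and only if it factors through $\Sigma_L$. We write $G_{K_a}$ for the stabilizer of $a$, so that the pairs $(L,a)$ of the introduction are the pairs $(K_a,a)$.

The Sen weights modulo $\ZZ$ of an object of rank $1$ of $\cC_L$ define an element of $\mathcal A$, which we call its \emph{weight}. It is additive in tensor products, invariant under restriction, and compatible with conjugation. We choose one element $a$ in each $G_K$-orbit of $\mathcal A$, and a character $\eta_a$ of $G_{K_a}$ whose Sen weights are the fixed representatives of the $a(\tau)$. We take $\eta_0=1$.

If $r$ is an irreducible smooth representation of the Weil group of $K_a$, let $W(r)$ be the de Rham $B$-pair with Weil--Deligne representation $r$ and all weights zero. We put $S(a,r)=\Ind_{G_{K_a}}^{G_K}(W(r)_e\otimes\eta_a)$. Recall that $r$ is the twist of a representation with finite image by an unramified character.

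\begin{theo}\label{simple}
The objects $S(a,r)$ are simple, potentially triangulable and pairwise nonisomorphic, and $\nu$ vanishes on them. Every simple potentially triangulable object of $\cC_K$ is isomorphic to one of them.
\end{theo}

\begin{proof}
Call an object \emph{pure of weight $a$} if its restriction to some open subgroup is a direct sum of objects of rank $1$ and weight $a$. The operator $\nu$ vanishes on such an object, since it is nilpotent and compatible with restriction. A pure object of weight $0$ is therefore de Rham. Conversely $W(r)_e$ is pure of weight $0$, since $r$ becomes a sum of characters over a finite extension. By proposition \ref{recall}(3), the simple objects of $\cC_{K_a}$ which are pure of weight $a$ are thus exactly the $W(r)_e\otimes\eta_a$, and $r$ is unique.

Let $S=S(a,r)$. If $L/K$ is Galois and large enough, then
\begin{equation}\label{decomp}
S|_{G_L}=\bigoplus_{b\in G_K\cdot a}S_b,
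\end{equation}
where $S_b$ is a sum of objects of rank $1$ and weight $b$, $S_a=W(r)_e\otimes\eta_a$, and $gS_b=S_{gb}$. The $S_b$ have no constituent in common. A subobject of $S$ is therefore the sum of its intersections with the $S_b$, and it is determined by its intersection with $S_a$. This intersection is stable under $G_{K_a}$, so it is $0$ or $S_a$. Hence $S$ is simple. The decomposition also shows that $S$ determines the orbit of $a$ and the object $S_a$ of $\cC_{K_a}$, and therefore $r$.

Conversely, let $S$ be simple and potentially triangulable. By lemma \ref{ss}, there is a Galois extension $L/K$ such that $S|_{G_L}$ is a direct sum of objects of rank $1$. Let $S_b$ be the sum of its subobjects of rank $1$ and weight $b$. Then $S|_{G_L}=\bigoplus_bS_b$ and $gS_b=S_{gb}$. Since $S$ is simple, the $b$ with $S_b\neq0$ form a single orbit $G_K\cdot a$, and $S=\Ind_{G_{K_a}}^{G_K}S_a$. The object $S_a$ is simple because $S$ is, and it is pure of weight $a$.
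\end{proof}

Since $\nu=0$ on $S(a,r)$, proposition \ref{fontaine} shows that its stable lattices correspond to arbitrary filtrations on the spaces $D_{\sigma,\alpha}=D_{\sigma,\alpha}(S(a,r))$, and that these have the dimensions given in the introduction. This defines $W(a,r,\Fil)$.

\begin{proof}[Proof of theorem A]
The first assertion follows from theorem \ref{simple}, applied to a composition series of $W(V)_e$. The automorphisms of $S(a,r)$ are scalars, so distinct filtrations give nonisomorphic $B$-pairs. By proposition \ref{recall}(2), it remains to check that
\begin{equation}\label{degree}
d\cdot\deg W(a,r,\Fil)=\val_p\bigl((\det r)(p)\bigr)-\sum_{\sigma,\alpha,i}i\dim\gr^iD_{\sigma,\alpha}.
\end{equation}
The filtration concentrated in degree $0$ gives the $B$-pair induced from $W(r)\otimes\eta_a$. The formula holds for it, since $\det W(r)=W(\det r)$ and $\eta_a$ has degree $0$. Changing the filtration multiplies the character of the determinant by an algebraic character $\prod\sigma^{k_\sigma}$, and adds $\sum k_\sigma/d$ to the degree. Comparing Sen weights gives $k_\sigma=-\sum_{\alpha,i}i\dim\gr^iD_{\sigma,\alpha}$.
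\end{proof}

\begin{coro}\label{uniform}
For each $n$, there is a finite Galois extension $L/K$ such that, whenever $\rk S(a,r)\leq n$, we have $K_a\subset L$ and the restriction of $r$ to the Weil group of $L$ is a sum of characters. Every potentially trianguline representation of $G_K$ of dimension $n$ is trianguline over $L$.
\end{coro}

\begin{proof}
We have $[K_a:K]\dim r\leq n$. By Jordan's theorem on finite linear groups, $r$ becomes a sum of characters over an extension of $K_a$ of degree bounded in terms of $n$. The field $K$ has finitely many extensions of bounded degree, and we take their compositum.
\end{proof}

We make the finite set $G_K\cdot a$ into a graph by joining $b$ and $b'$ whenever $b(\tau)=b'(\tau)$ for some $\tau\in\Sigma$.

\begin{prop}\label{graph}
Let $S=S(a,r)$.
\begin{enumerate}
\item A representation $V$ with $W(V)_e\simeq S$ is a twist of a de Rham representation if and only if $K_a=K$.
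\item If the graph $G_K\cdot a$ is disconnected, then every such $V$ is induced from a proper open subgroup.
\item If the graph is connected, then there is a dense Zariski open set of families of complete flags in the $D_{\sigma,\alpha}$ such that, whatever the jumps of the filtrations, $W(a,r,\Fil)$ is not induced from a proper open subgroup.
\end{enumerate}
\end{prop}

\begin{proof}
If $K_a=K$, then $V\otimes\eta_a^{-1}$ is de Rham. If $V\otimes\eta^{-1}$ is de Rham, then every element of $G_K\cdot a$ is the weight of $\eta$. This proves (1).

With the notation of \eqref{decomp}, we have for $\tau\in\Sigma_L$
\begin{equation}\label{dtau}
D_{\tau,\alpha}(S|_{G_L})=\bigoplus_{b(\tau)=\alpha}D_{\tau,\alpha}(S_b).
\end{equation}
The $b$ which occur on the right lie in one connected component. The projector of $S|_{G_L}$ attached to a connected component therefore acts on \eqref{dtau} by $0$ or by $1$. It respects every filtration, so it comes from an endomorphism of $V|_{G_L}$. The group $G_K$ permutes these projectors transitively, which proves (2).

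Suppose that $W(a,r,\Fil)=\Ind_{G_{K'}}^{G_K}W'$ with $K'\neq K$. Then $W'_e$ is simple. By Frobenius reciprocity, it occurs exactly once in the semisimple object $S|_{G_{K'}}$. Let $\pi\neq0,1$ be the projector onto it; it respects the lattice. Since $[K':K]\leq\rk S$, the pair $(K',\pi)$ belongs to a finite set which is independent of $\Fil$.

Take $L\supset K'$, so that $\pi$ preserves each $S_b$. If $\pi$ acted by a scalar on each space \eqref{dtau}, then it would act by a scalar on each $S_b$, and these scalars would agree for adjacent $b$. As the graph is connected, $\pi$ would be a scalar. Hence $\pi$ is not a scalar on some $D_{\tau,\alpha}(S|_{G_L})=D_{\tau|_K,\alpha}$, and the complete flags of this space which it preserves form a proper closed subset. Removing these finitely many closed subsets gives (3).
\end{proof}

\begin{proof}[Proof of theorem B]
Let $L/K$ be unramified of degree $n$. Let $a$ take the value $1/2$ at one element of $\Sigma_L$ and the value $0$ at the others. Its $n$ conjugates are distinct, so $K_a=L$. Since $\#\Sigma_L=nd\geq3$, any two conjugates vanish at a common embedding, and the graph is connected. Choose filtrations as in proposition \ref{graph}(3), with $r=1$. After a twist by $W(\delta)$ for a suitable unramified $\delta$, the $B$-pair $W(a,1,\Fil)$ has degree $0$, and it is still not induced. It comes from a representation, which is not a twist of a de Rham representation by proposition \ref{graph}(1).
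\end{proof}

In dimension $2$, the classification takes the following form.

\begin{coro}\label{dimtwo}
Let $V_0$ be a two-dimensional representation of $G_K$ over a finite extension $E_0$ of $\Qp$, which is potentially trianguline but not split trianguline over $E_0$. Put $V=E\otimes_{E_0}V_0$, and let $J$ be the set of $\sigma\in\Sigma_K$ at which the two Sen weights are congruent modulo $\ZZ$.
\begin{enumerate}
\item If $J=\Sigma_K$, then $V$ is a twist of a de Rham representation.
\item If $J\neq\Sigma_K$, then $W(V)_e$ is a sum of two objects of rank $1$, or is induced from an object of rank $1$ over a quadratic extension.
\item If $J=\emptyset$, then $V$ itself is a sum of characters or is induced.
\end{enumerate}
\end{coro}

\begin{proof}
If $W(V)_e$ were not semisimple, its unique subobject of rank $1$ would descend to $E_0$ by \cite[proposition 1.3]{BC10}. So it is semisimple, and $\nu=0$. In case (1), a twist of $V$ has integer weights and is therefore de Rham. In case (2), if $W(V)_e=S(a,r)$, then $K_a\neq K$, so that $[K_a:K]=2$. In case (3), the spaces $D_{\sigma,\alpha}$ have dimension at most $1$, so the filtrations respect the decomposition given by (2).
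\end{proof}

If $K=\Qp$, then $J$ is empty or equal to $\Sigma_K$, and we obtain theorem A of \cite{BC10}. For other $K$, the representations with intermediate $J$ are twists of partially de Rham representations in the sense of \cite{Din14}.

\section{A moment map equation}\label{symp}

This section contains the geometric estimate behind theorem C. It is independent of the previous ones, and all varieties are over $E$.

Let $\cI$ be a set with $c$ elements. For $C\in\cI$, let $U_C=\bigoplus_{k\in\ZZ}U_{C,k}$ be a nonzero finite-dimensional graded vector space. Put
\[ U=\bigoplus_CU_C,\qquad G=\prod_C\GL(U_C),\qquad H=\prod_{C,k}\GL(U_{C,k}). \]
The Lie algebra $\fg=\bigoplus_k\fg_k$ of $G$ is graded, and we identify it with its dual by the trace form. Suppose given a finite quiver $\Gamma$ with set of vertices $\cI$, and finitely many finite-dimensional $G$-modules of the form $D_j=\bigoplus_CU_C\otimes D_{j,C}$, where $G$ acts trivially on $D_{j,C}$.

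Let $\cP$ be the product of the varieties of complete flags of the $D_j$ and of the vector space of those representations $(w_b)_{b\in\Gamma}$ of $\Gamma$ on $U$ whose loops have trace zero. A point of $T^*\cP$ is a family $y=(F_j,\nu_j,w_b,w_b^*)$. Here $\nu_j\in\End(D_j)$ \emph{lowers} the flag $F_j$, meaning that it maps each step into the preceding one. The map $w_b^*$ goes in the direction opposite to $b$, and has trace zero if $b$ is a loop. The moment map $\mu:T^*\cP\to\fg$ is
\[ \mu(y)=\sum_j\tr_j(\nu_j)+\sum_b[w_b,w_b^*], \]
where $\tr_j$ takes the diagonal blocks and then their partial traces over the $D_{j,C}$.

A complete flag $\cF$ of $U$ is \emph{graded} if each step is a sum of subspaces of the $U_{C,k}$. It then induces a filtration on each $D_j$. Let $\cZ_0$ be the set of $(\Phi,N,y)\in\fg_0\times\fg_1\times T^*\cP$ such that $\Phi$, $N$ and all the $\nu_j$, $w_b$, $w_b^*$ lower a common graded flag, and such that the component of degree $1$ of $\mu(y)$ satisfies
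\[ \mu(y)_1=[\Phi,N]. \]

\begin{prop}\label{isotropic}
We have $\dim\cZ_0\leq\dim H+\dim\cP-c$.
\end{prop}

\begin{proof}
Let $h\in\fg$ act on $U_{C,k}$ by $k$; its centralizer in $G$ is $H$. Let $(\Phi,N,y)\in\cZ_0$ lower the graded flag $\cF$. Let $\mathfrak b$ be the Borel subalgebra of $\fg$ which preserves $\cF$, and let $\fn$ be its nilradical. We have $h\in\mathfrak b$, while $\Phi$, $N$ and $\mu(y)$ lie in $\fn$. The operator $\operatorname{ad}(h+\Phi)-1$ acts on $\fg_k$ by $k-1+\operatorname{ad}\Phi$. For $k\neq1$, it is invertible on $\fg_k$ and on $\fn\cap\fg_k$. So there is a unique $x\in\fg$ such that
\begin{equation}\label{defx}
x_1=N\qquad\text{and}\qquad[h+\Phi,x]-x=\mu(y),
\end{equation}
and $x$ lies in $\fn$. It is a regular and $H$-equivariant function on $\cZ_0$.

There are finitely many $H$-orbits of graded flags, and finitely many nilpotent orbits in $\fg$. Hence $\cZ_0$ is a finite union of sets $H\cdot Z$, where $Z$ is a smooth irreducible subvariety with the following properties.
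\begin{itemize}
\item The points of $Z$ lower a fixed graded flag $\cF$.
\item On $Z$, the element $x$ stays in a fixed nilpotent orbit $\cO$.
\item On $Z$, each $F_j$ stays in a fixed orbit of a Borel subgroup $B_j$ of $\GL(D_j)$ which preserves the filtration induced by $\cF$.
\end{itemize}
Let $\fz$ be the centre of $\fg$, and let $\Omega$ be the image of the map
\[ \Psi:G\times\fz\times Z\to\fg\times\cO\times T^*\cP,\qquad(g,\zeta,\Phi,N,y)\mapsto g\cdot(h+\zeta+\Phi,\ x,\ y). \]
The semisimple part of the first coordinate is $g(h+\zeta)g^{-1}$. It determines $\zeta$ and $gH$, and the resulting map $\Omega\to\fz\times G/H$ is surjective, with fibres isomorphic to $H\cdot Z$. Therefore
\begin{equation}\label{dimomega}
\dim\Omega=\dim(H\cdot Z)+c+\dim G-\dim H.
\end{equation}

Let $v$ be the coordinate on $\fg$, let $\theta$ be the Liouville form of $T^*\cP$, and let $\gamma=g^{-1}\dd g$. Let $\omega_\cO$ be the Kirillov--Kostant form, with the sign for which its pullback by the action map $G\times\cO\to\cO$ is $\omega_\cO+\dd\tr(\gamma x)$. On $\fg\times\cO\times T^*\cP$, consider the $2$-form
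\[ \omega=\dd\tr(x\,\dd v)-\omega_\cO-\dd\theta. \]
Its kernel at a point consists of the vectors $(\dot v,0,0)$ with $\dot v$ orthogonal to $T_x\cO$. So the kernel has dimension $\dim G-\dim\cO$, and $\omega$ has rank $2\dim\cO+2\dim\cP$. Its isotropic subspaces thus have dimension at most $\dim G+\dim\cP$. By \eqref{dimomega} and generic smoothness, it is enough to prove that $\Psi^*\omega=0$.

We first look at $\{1\}\times\fz\times Z$. The form $\tr(x\,\dd v)$ vanishes there, because $x\in\fn$ and $v\in\mathfrak b$. The form $\omega_\cO$ vanishes there, because every subvariety of $\cO\cap\fn$ is isotropic \cite[theorem 3.3.7 and proposition 1.3.30]{CG97}. The value of $\theta$ on a tangent vector is a sum of terms $\tr(w_b^*\dot w_b)$ and $\tr(\nu_j\beta_j)$, where $\dot w_b$ lowers $\cF$ and $\beta_j\in\operatorname{Lie}B_j$. These terms are zero as well. The action of $G$ then gives
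\[ \Psi^*\tr(x\,\dd v)=\tr(\gamma[h+\Phi,x]),\qquad\Psi^*\omega_\cO=\dd\tr(\gamma x),\qquad\Psi^*\theta=\tr(\gamma\mu(y)), \]
and $\Psi^*\omega=0$ follows from \eqref{defx}.
\end{proof}

\section{$B$-pairs with given constituents}\label{quiver}

Let $V$ be a potentially trianguline representation of dimension $n$. Write the semisimplification of $W(V)_e$ as $\bigoplus_{i\in I}U_i\otimes S_i$, where the $S_i$ are simple and pairwise nonisomorphic and the $U_i$ are nonzero vector spaces. By theorem \ref{simple}, $\nu=0$ on each $S_i$. If $S_i(1)$ is among the constituents, we denote its index by $i^+$.

Let $\cI$ be the set of classes of the $S_i$ under Tate twists, and put $c(V)=\#\cI$. Choose a representative $S_C$ of each class. We may assume that each $S_i$ is equal to some $S_C(k)$, and we then put $U_{C,k}=U_i$. This defines $U$, $G$ and $H$ as in \S\ref{symp}. For the indices $j$ we take the pairs $(\sigma,\alpha)$, with $D_{j,C}=D_{\sigma,\alpha}(S_C)$. For $\Gamma$ we take a quiver with $m(S_C,S_{C'})$ arrows in total between two distinct vertices $C$ and $C'$, and with $\frac12m(S_C,S_C)$ loops at $C$.

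Put $n_{\sigma,\alpha}=\dim D_{\sigma,\alpha}(W(V)_e)$. The flag varieties contribute $\sum\binom{n_{\sigma,\alpha}}2$ to the dimension of $\cP$, and the space of all representations of $\Gamma$ on $U$ has dimension $\frac12\sum_\sigma\sum_{\alpha\neq\beta}n_{\sigma,\alpha}n_{\sigma,\beta}$. Each loop imposes one trace condition, so
\begin{equation}\label{dimP}
\dim\cP=d\binom n2-\frac12\sum_{C\in\cI}m(S_C,S_C).
\end{equation}

Let $\cC_I$ be the full subcategory of $\cC_K$ whose objects have all their constituents among the $S_i$. By proposition \ref{ext}(1), $\Ext^2$ vanishes in $\cC_I$. We use the following theorem of Gabriel (\cite{Gab73}; see \cite{Chi02} for the equivalent statement about coalgebras). Consider a linear abelian category over an algebraically closed field, with objects of finite length, finitely many simple objects $S_i$, finite-dimensional $\Hom$ and $\Ext^1$, and vanishing $\Ext^2$. It is equivalent to the category of finite-dimensional nilpotent representations of the quiver $Q$ which has $\dim\Ext^1(S_i,S_k)$ arrows from $i$ to $k$.

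Let $\Lambda$ be the completed path algebra of $Q$, with radical $\fr$ and idempotents $e_i$. The space $e_k(\fr/\fr^2)e_i$ is dual to $\Ext^1(S_i,S_k)$, and any lifts to $e_k\fr e_i$ of bases of these spaces can be taken as the arrows. The exact functor $D_{\sigma,\alpha}$ is pro-represented by a projective $\Lambda$-module. It is therefore isomorphic to the functor which sends a representation with underlying spaces $U'_i$ to $\bigoplus_iU'_i\otimes D_{\sigma,\alpha}(S_i)$. The natural transformation $\nu$ is then given by elements
\[ \nu_{ki}\in e_k\fr e_i\otimes\bigoplus_{\sigma,\alpha}\Hom\bigl(D_{\sigma,\alpha}(S_i),D_{\sigma,\alpha}(S_k)\bigr), \]
whose reductions modulo $\fr^2$ are the maps $\partial$. A linear form on the second factor gives an element of $e_k\fr e_i$, which we call an \emph{entry} of $\nu$. Let $T_i$ be the entry of $\nu_{i^+i}$ given by the total trace.

By proposition \ref{ext}(2), we have $T_i\in\fr^2$, and we can choose the arrows from $i$ to $k$ to be of the following two kinds.
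\begin{itemize}
\item The arrows of \emph{degree $2$} are the entries of $\nu_{ki}$ given by a basis of the space of linear forms. If $k=i^+$, we use instead a basis of a complement of the total trace.
\item The arrows of \emph{degree $1$} lift a basis of the dual of $\Ext^1_g(S_i,S_k)$.
\end{itemize}
The degree of a path is the sum of the degrees of its arrows.

By \eqref{extg}, the number of arrows of degree $1$ from $i$ to $k$ equals the total number of blocks $U_i\to U_k$ in the operators $\Phi\in\fg_0$, $N\in\fg_1$, $w_b$ and $w_b^*$ of \S\ref{symp}. We regard these blocks as formal symbols.

\begin{lemm}\label{quadratic}
After a linear change, the arrows of degree $1$ can be labelled by these blocks in such a way that each $T_i$ is congruent, modulo terms of degree at least $3$, to the block from $i$ to $i^+$ of $[\Phi,N]-\sum_b[w_b,w_b^*]$.
\end{lemm}

\begin{proof}
Since $T_i\in\fr^2$, it is congruent to a sum $\sum_kq_{ik}$, where $q_{ik}$ is a combination of paths $i\to k\to i^+$ made of two arrows of degree $1$. We view $q_{ik}$ as a bilinear form on $\Ext^1_g(S_i,S_k)\times\Ext^1_g(S_k,S_{i^+})$, and we first show that it is perfect.

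The two spaces have the same dimension. Take a nonzero $\xi$ in the first, and take $\xi'$ as in proposition \ref{pairing}. Consider the representation of $Q$ with a basis $u,u',u''$ placed at the vertices $i,k,i^+$, on which the arrows of degree $1$ send $u$ to multiples of $u'$ according to $\xi$, and $u'$ to multiples of $u''$ according to $\xi'$. All other matrix coefficients of all arrows are zero. The arrows of degree $2$ act by zero, and the only possibly nonzero coefficient of any $T_l$ is the coefficient $q_{ik}(\xi,\xi')$ of $T_i$ from $u$ to $u''$. Since $\nu\neq0$ on the corresponding object of $\cC_I$, we get $q_{ik}(\xi,\xi')\neq0$.

The block from $i$ to $i^+$ of $[\Phi,N]-\sum_b[w_b,w_b^*]$ is likewise a sum $\sum_kq'_{ik}$, and each $q'_{ik}$ is given by a signed permutation matrix. Now the partially defined map $(i,k)\mapsto(k,i^+)$ on $I\times I$ is injective. It has no cycle, because no $S_i$ is isomorphic to a nontrivial Tate twist of itself. So $I\times I$ is a disjoint union of chains, and $q_{ik}$ pairs two consecutive members of a chain. Choose any basis for the first member of each chain. Since the $q_{ik}$ are perfect, the following bases can be chosen one after the other so that $q_{ik}=q'_{ik}$.
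\end{proof}

Let $\cN$ be the scheme of representations of $Q$ on $U$ in which all paths of length $n$ vanish. Since $\dim U\leq n$, its points are all the nilpotent representations on $U$. The operator $\nu$ defines a regular map $u\mapsto\nu(u)$ from $\cN$ to $\prod_j\End(D_j)$. Let $\cZ_V$ be the scheme of pairs consisting of $u\in\cN$ and of $\nu(u)$-stable filtrations on the $D_j$, with the same graded dimensions as those of $W(V)$. By proposition \ref{fontaine}, the $H$-orbits in $\cZ_V$ are the isomorphism classes of $B$-pairs with the same $\be$-constituents and the same Sen weights as $W(V)$. The stabilizers are their automorphism groups.

\begin{prop}\label{dimZ}
We have $\dim\cZ_V\leq\dim H+\dim\cP-c(V)$.
\end{prop}

\begin{proof}
Let $\cZ$ be the variety of pairs $(u,F)$, where $u\in\cN$ and $F=(F_j)$ is a family of complete flags lowered by $\nu(u)$. A filtration stable under a nilpotent operator can be refined to a complete flag which the operator lowers. Hence $\cZ$ maps onto $\cZ_V$, and by proposition \ref{isotropic} it is enough to show that $\dim\cZ\leq\dim\cZ_0$.

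Let $\mathbf G_m$ act on $\cN$ according to the degrees of the arrows. By lemma \ref{quadratic}, the map $(\lambda,u)\mapsto\nu^\lambda(u)=\lambda^{-2}\nu(\lambda\cdot u)$ extends to $\mathbf A^1\times\cN$. Let $\widetilde\cZ$ be the closed set of triples $(\lambda,u,F)$ such that $\nu^\lambda(u)$ lowers $F$.

Consider a point $(0,u,F)$ of $\widetilde\cZ$. The arrows of degree $1$ give operators $\Phi$, $N$, $w_b$ and $w_b^*$, and those of degree $2$ are entries of $\nu^0(u)$. Since $u$ is nilpotent, these operators and $\nu^0(u)$ lower a common graded flag; in particular the loops have trace zero. Put $y=(F,\nu^0(u),w,w^*)$. Lemma \ref{quadratic} says that $\mu(y)_1=[\Phi,N]$. So the fibre of $\widetilde\cZ$ at $\lambda=0$ injects into $\cZ_0$.

Let $Z$ be an irreducible component of $\cZ$. It is stable under the connected group $H$, and its image in $\cN$ is closed because flag varieties are projective. The closure of the $H$-orbit of a nilpotent representation contains $0$, so $Z$ contains a point $(0,F_0)$. The closure of
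\[ \{(\lambda,\lambda^{-1}\cdot u,F):\lambda\neq0,\ (u,F)\in Z\} \]
is an irreducible subvariety of $\widetilde\cZ$ of dimension $\dim Z+1$, and it contains $(0,0,F_0)$. Its fibre at $\lambda=0$ is thus nonempty, of dimension $\dim Z$. This proves that $\dim Z\leq\dim\cZ_0$.
\end{proof}

If $(V_y)$ is a family of representations over a rigid space $Y$, then first order deformation gives a Kodaira--Spencer map $T_yY\to\Ext^1(V_y,V_y)$. We say that the family is \emph{triangulated over $L$} if the $(\varphi,\Gamma_L)$-module of its restriction to $G_L$ is a successive extension of the modules $\cR_Y(\delta_j)$ of \cite[\S6.2]{KPX14}, for some characters $\delta_1,\dots,\delta_n:L^\times\to\cO(Y)^\times$.

\begin{coro}\label{ks}
Let $Y$ be a smooth affinoid with a family of representations which is triangulated over a Galois extension $L/K$, with constant characters $\delta_j$. If $V_y=V$, then the Kodaira--Spencer map at $y$ has rank at most
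\[ \dim\End(V)+d\binom n2-\sum_{C\in\cI}\Bigl(1+\tfrac12m(S_C,S_C)\Bigr). \]
\end{coro}

\begin{proof}
Let $A$ be a quotient of $\cO_{Y,y}$ by a power of the maximal ideal, and let $V_A$ be the corresponding representation. It is a successive extension of copies of $V$, so $M_A=W(V_A)_e$ lies in $\cC_I$. An exact $E$-linear functor to vector spaces takes $V_A$ to a free $A$-module, compatibly with change of $A$, because $V_A\otimes_A-$ is exact. We apply this to the spaces of the representation of $Q$ attached to $M_A$, and to the functors $\Fil^iD_{\sigma,\alpha}$ and $\gr^iD_{\sigma,\alpha}$. After a compatible choice of bases, we get a representation of $Q$ on $U\otimes A$, with $\nu$-stable filtrations of the $D_j\otimes A$ by direct summands.

The object $M_A|_{G_L}$ is a successive extension of the $n$ semisimple objects $W(\delta_j)_e\otimes A$. Its socle filtration therefore has at most $n$ steps. This filtration is stable under $G_K$, and its graded pieces are semisimple in $\cC_K$ by lemma \ref{ss}. Hence all paths of length $n$ act by zero on $U\otimes A$. We have thus defined a morphism from the formal neighbourhood $\widehat Y$ of $y$ to $\cZ_V$. Let $z$ be the image of $y$.

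A tangent vector of $Y$ whose image is tangent to the orbit $H\cdot z$ gives a trivial deformation of $W(V)$, and hence of $V$. Let $\kappa$ be the rank of the Kodaira--Spencer map. The tangent map of $H\times\widehat Y\to\cZ_V$ at $(1,y)$ then has rank at least $\kappa+\dim H-\dim\End(V)$. Since the source is formally smooth, $\widehat\cO_{\cZ_V,z}$ has as a quotient a power series ring in that many variables. So $\kappa+\dim H-\dim\End(V)\leq\dim\cZ_V$, and we conclude by proposition \ref{dimZ} and \eqref{dimP}.
\end{proof}

\section{The potentially trianguline locus}

\subsection{Deformation spaces and their subsets}

Let $\rhob:G_K\to\GL_n(\overline{\mathbf F}_p)$ be continuous, and let $\cX^\square(\rhob)$ be the rigid generic fibre of its framed deformation ring. All its irreducible components have dimension $n^2+dn^2$ \cite{BIP23}. If $\rhob$ is irreducible, we also have the unframed space $\cX(\rhob)$, of dimension $1+dn^2$. We treat both at once, by letting $(\cX,e)$ be either $(\cX^\square(\rhob),n^2)$ or $(\cX(\rhob),1)$. The space $\cX$ is closed in an open polydisc. At a point $x$, the kernel of its Kodaira--Spencer map has dimension $e-\dim\End(V_x)$.

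We use two results of \cite[\S4]{BC10}. First, every family of affinoid open subsets of an affinoid has a countable subfamily with the same union. Second, let $\mathcal B$ be a thin subset of an irreducible space of positive dimension, and let $x$ be a point. Then there is a morphism $\iota$ from a closed disc to this space such that $\iota(0)=x$ and $\iota^{-1}(\mathcal B)$ is countable \cite[proposition 4.5]{BC10}. In particular, a ball is not a thin subset of itself. So a subset of $\cX$ which contains a locally closed ball of dimension $m$ has dimension at least $m$.

\subsection{Potentially trianguline points of $\cX$}

The number $c(V)$ of constituents of $W(V)_e$ up to Tate twist is at most the $B$-length of $V$. The following result therefore contains theorem C, since $\binom n2+n<n^2$ for $n\geq2$.

\begin{theo}\label{dim}
Let $1\leq\ell\leq n$.
\begin{enumerate}
\item The set of potentially trianguline $x\in\cX$ with $c(V_x)\leq\ell$ has dimension at most $e+d\binom n2+d\ell$.
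\item The set of potentially trianguline $x\in\cX$ with given Sen weights and a given value of $(\det V_x)(p)$ has dimension at most $e-1+d\binom n2$.
\item There is a $\rhob$ such that $\cX^\square(\rhob)$ contains a locally closed ball of dimension $n^2+d\binom n2+d\ell$, all of whose points are potentially trianguline of $B$-length $\ell$.
\end{enumerate}
\end{theo}

Part (2) extends theorem C of \cite{BC10} to all $K$ and $n$, and removes its hypothesis on the residual representation.

\begin{coro}
Every representation of $G_K$ of dimension $n\geq2$ is the fibre at $0$ of a family over a closed disc which has constant Sen weights and determinant, and at most countably many potentially trianguline fibres.
\end{coro}

\begin{proof}
Choose a stable lattice, so as to get a point $x$ of some $\cX^\square(\rhob)$. Fixing the Sen polynomials and the value of the determinant at $p$ imposes $dn+1$ analytic equations. An irreducible component through $x$ of the resulting space has dimension at least $n^2-1+dn(n-1)$. Its potentially trianguline points form a thin subset by (2), and we take a disc as above. A family of characters over a disc is constant if its weights and its value at $p$ are constant.
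\end{proof}

\subsection{Proof of theorem \ref{dim}}

Let $L$ be the field of corollary \ref{uniform}, and let $\cT$ be the rigid space of continuous characters of $L^\times$.

\begin{lemm}\label{families}
Let $D$ be a $(\varphi,\Gamma_L)$-module over an affinoid $Y$. There are countably many morphisms of affinoids $Y'\to Y$ such that each pullback of $D$ is a successive extension of modules $\cR_{Y'}(\delta)$, and whose images contain every point $y$ at which $D_y$ is triangulable.
\end{lemm}

\begin{proof}
Cover $Y\times\cT$ by countably many affinoids, and let $\delta$ be the universal character. On each of them, the cohomology of $D^*(\delta)$ is computed by a perfect complex which commutes with base change \cite[\S4.4]{KPX14}. So there is a finite stratification by reduced locally closed subspaces, on each of which $H^0(D^*(\delta))$ is a vector bundle which commutes with base change. The total spaces of these bundles carry a tautological map $s:D\to\cR(\delta)$. Their points are all the triples $(y,\delta,s_y)$.

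If $s$ is surjective at a point, then it is surjective over an affinoid neighbourhood of that point. Indeed, by $\varphi$-equivariance it is enough to check this on one closed annulus which is a fundamental domain for $\varphi$. There, some element of the image of $s$ specializes to $1$ at the point, and so is a unit over a small neighbourhood.

Countably many such neighbourhoods cover all the points at which $s$ is surjective. On each of them, $\ker s$ is a $(\varphi,\Gamma_L)$-module of smaller rank, and we conclude by induction.
\end{proof}

The potentially trianguline points of $\cX$ are thus covered by countably many morphisms $f:Y\to\cX$, where $Y$ is an affinoid over which the family is triangulated over $L$. Let $\delta=(\delta_j):Y\to\cT^n$ be the corresponding map. Sending a character to its value at $p$ and to its weights gives an \'etale map
\[ \varpi:\cT^n\to\mathbf T=(\mathbf G_m\times\mathbf G_a^{\Sigma_L})^n. \]

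\begin{lemm}\label{theta}
There is a countable set of closed subvarieties $\Theta$ of $\mathbf T$ with the following property. For every $Y$ as above and every $y\in Y$, the point $\varpi(\delta(y))$ lies on some $\Theta$ with
\[ \dim\Theta\leq\sum_{C\in\cI}(1+k(S_C)), \]
where $\cI$ and the $S_C$ are attached to $V_y$. For the points $y$ with given Sen weights and a given value of $(\det V_y)(p)$, the same holds with the bound $\dim\Theta\leq c(V_y)-1$.
\end{lemm}

\begin{proof}
By theorem \ref{simple}, $S_C$ is induced from an object $W(r_C)_e\otimes W(\eta_C)_e$ over a field $L_C\subset L$. Here $r_C$ has finite image and is a sum of characters over $L$, and $\eta_C$ is an unramified twist of some $\eta_a$. The weight of $\eta_C$ at $\tau$ depends only on the pair $(\tau|_K,a(\tau))$. These pairs define a partition of $\Sigma_{L_C}$ into $k(S_C)$ parts.

Comparing the constituents of $W(V_y)_e|_{G_L}$ and using proposition \ref{recall}(1), we get
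\[ \delta_j(y)=\psi_j\cdot(\eta_{C(j)}\circ\mathrm N_{L/L_{C(j)}}\circ g_j). \]
In this formula $j\mapsto C(j)$ is a surjection onto $\cI$ and $g_j\in\Gal(L/K)$. The character $\psi_j$ lies in the countable group generated by the characters of finite order, the algebraic characters and the cyclotomic character.

Keep the fields $L_C$, the partitions, and the $C(j)$, $g_j$ and $\psi_j$ fixed; there are countably many choices for these. Let each $\eta_C(p)$ vary in $\mathbf G_m$, and let the weights of $\eta_C$ vary subject to being constant on each part. The formula then defines a translate $\Theta$ of an algebraic subgroup of $\mathbf T$, of dimension at most $\sum_C(1+k(S_C))$.

If the Sen weights of $V_y$ are given, then there are finitely many possibilities for the weights of the $\eta_C$, and we let only the $\eta_C(p)$ vary. The product $\prod_j\delta_j(p)=(\det V_y)(p)^{[L:K]}$ is a constant times a monomial with positive exponents in the $\eta_C(p)$. Fixing it leaves a variety of dimension at most $c(V_y)-1$.
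\end{proof}

We now prove (1) and (2). For each $Y$ and each $\Theta$, consider the preimage of $\Theta$ in $Y$. By noetherian induction, it is a finite union of smooth locally closed subspaces $Y'$ on which the differentials of $f$ and of $\delta$ have constant rank. By the constant rank theorem, $f(Y')$ has dimension at most the rank of $\dd f$ on $Y'$. Every point of the set considered in (1) or (2) is of the form $f(y)$, where $y$ lies in one of these countably many $Y'$ and $\Theta$ satisfies the bound of lemma \ref{theta} for $y$. It is therefore enough to bound the rank of $\dd f$ on $T_yY'$ at such a point.

The fibre of $\delta|_{Y'}$ through $y$ is smooth, of codimension at most $\dim\Theta$, and corollary \ref{ks} applies to it. Adding the kernel of the Kodaira--Spencer map of $\cX$, we find
\[ \operatorname{rank}(\dd f)\leq\dim\Theta+e+d\binom n2-\sum_{C\in\cI}\Bigl(1+\tfrac12m(S_C,S_C)\Bigr). \]
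In case (1), lemma \ref{theta} and \eqref{km} bound the right-hand side by
\[ e+d\binom n2+\sum_{C\in\cI}\Bigl(k(S_C)-\tfrac12m(S_C,S_C)\Bigr)\leq e+d\binom n2+d\cdot c(V_y). \]
In case (2), we have $\dim\Theta\leq\#\cI-1$, and it is at most $e-1+d\binom n2$.

It remains to prove (3). Put $n_1=n-\ell+1$. Let $r$ be induced from a tame character of the unramified extension of $K$ of degree $n_1$, whose restriction to inertia has $n_1$ distinct conjugates. Every Weil--Deligne representation with the same restriction to inertia is irreducible. By theorem A with $a=0$, an unramified twist of $r$ comes from a potentially crystalline representation $V_1$ with distinct weights at each embedding. By Kisin's theorem \cite[theorem 3.3.8]{Kis08}, the potentially crystalline framed deformations with the same inertial type and weights as $V_1$ form a smooth space of dimension $n_1^2+d\binom{n_1}2$.

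Twist this family by a $d$-dimensional family of characters on which the weights are local coordinates, and add $\ell-1$ freely varying characters. We obtain a smooth immersed family $Y_0$ of homomorphisms from $G_K$ to $\mathbf M=\GL_{n_1}\times\GL_1^{\ell-1}$, of dimension $\dim\mathbf M+d\binom{n_1}2+d\ell$. Choose its base point $\rho$ so that the weights of different blocks are incongruent modulo $\ZZ$.

Let $\mathbf P^\pm$ be opposite parabolic subgroups of $\GL_n$ with Levi factor $\mathbf M$, and let $\fu^\pm$ be the Lie algebras of their unipotent radicals. The choice of $\rho$ gives $H^0(G_K,\fu^\pm)=H^2(G_K,\fu^\pm)=0$. Near $\rho$, the space of $\mathbf P^+$-valued framed deformations is therefore smooth over the space of $\mathbf M$-valued ones. Its relative tangent space is the space of cocycles $Z^1(G_K,\fu^+)$, of dimension $(d+1)\dim\fu^+$. Pull it back to $Y_0$, and conjugate by a neighbourhood of $1$ in the unipotent radical of $\mathbf P^-$. We get a smooth family whose tangent space at $\rho$ is the subspace
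\[ T_\rho Y_0\oplus Z^1(G_K,\fu^+)\oplus B^1(G_K,\fu^-) \]
of $T_\rho\cX^\square(\rhob)$, where $\rhob$ is the reduction of $\rho$. Near $\rho$, it is a locally closed ball of dimension
\[ \dim\mathbf M+2\dim\fu^++d\Bigl(\binom{n_1}2+\dim\fu^+\Bigr)+d\ell=n^2+d\binom n2+d\ell. \]
Each of its points is a successive extension of $\ell-1$ characters and of a twist of a de Rham representation of $B$-length $1$. It is thus potentially trianguline of $B$-length $\ell$. \qed

\end{document}
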